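\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\hat}{\widehat}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

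\title[Weight conjectures on an extraspecial group]{A uniform proof of weight conjectures for fusion systems on an extraspecial group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kessar, Linckelmann, Lynd and Semeraro showed that a nonconstrained saturated fusion system on an extraspecial group of order $p^3$ and exponent $p$ has no nonzero compatible family and satisfies seven counting conjectures. Their proofs go through the Ruiz--Viruel classification and use a computer. We give short proofs of both results which need neither. The argument establishes the seven conjectures for every saturated fusion system on this group and every compatible family.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. A block of a finite group algebra over $k$ determines a saturated fusion system $\F$ on a defect group, together with a compatible family $\alpha$ of K\"ulshammer--Puig classes. The weight conjectures of Alperin and Robinson express the numbers of modular and ordinary irreducible characters of the block in terms of $(\F,\alpha)$. These expressions make sense even when the pair comes from no block, and in \cite{KLLS19} Kessar, Linckelmann, Lynd and Semeraro conjectured that they always behave like the invariants of a block.

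In \cite{KLLS26} the same authors considered nonconstrained fusion systems on an extraspecial group $S$ of order $p^3$ and exponent $p$. They proved that the only compatible family is zero \cite[Theorem~4.4]{KLLS26}, and that the seven statements of Conjecture~\ref{conj} below hold \cite[Proposition~5.6]{KLLS26}. Both proofs run through the list of Ruiz and Viruel \cite{RV04}, which consists of the systems related to $\operatorname{PSL}_3(p)$ and thirteen others. The first determines the Schur multipliers of the automorphism groups on that list. The second is read off from tables computed with Magma.

Here we prove both results without the list. The vanishing of compatible families is Theorem~\ref{t:vanish}; it needs only one radical subgroup of order $p^2$. The conjectures are Theorem~\ref{t:main}, which has no hypothesis on $\F$ or $\alpha$. Apart from the saturation axioms and Alperin's fusion theorem, only textbook group theory and representation theory are used. We do not revisit the application to almost simple groups in \cite[Proposition~5.8]{KLLS26}, which is a comparison with their character tables.

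There are two main points. First, a class in $H^2(H,k^\times)$, for $H\leq\GL_2(p)$, is detected by one linear character of $H$, given by commutation with a scalar matrix. For $H=\Out_\F(S)$, a count inside one coset of $H\cap\SL_2(p)$ shows that this character is trivial. Second, a radical subgroup of order $p^2$ fuses some elements into $Z(S)$ and so removes a term from $\bk(\F,\alpha)$, but it adds exactly the same number of weights. Thus $\bk(\F,\alpha)$ depends only on $\Out_\F(S)$ and $\alpha_S$. The conjectures then reduce to two inequalities for a $p'$-subgroup of $\GL_2(p)$.

Several ingredients are not new. The facts in Section~\ref{s:fusion} are the starting point of \cite{RV04}. Proposition~\ref{p:count} reworks \cite[Lemmas~5.2 and~5.3]{KLLS26}, where $\alpha=0$, and the cancellation of chains in its proof is taken from there. The Sylow step in Lemma~\ref{l:detect} is Bogomolov's argument for abelian-by-cyclic groups \cite{Bog88}, and the count of conjugates in Proposition~\ref{p:inj} is the device familiar from the determination of the finite subgroups of $\operatorname{PGL}_2$. Lemma~\ref{l:kgv} is a small case of results of Brauer and Feit \cite{BF59} and of Kn\"orr \cite{Kn84}, and we prove it by Kn\"orr's method. When $S$ is normal in $\F$, most of the conjectures were deduced from block theory in \cite[Section~2]{KLLS19}. Finally, by \cite[Corollary~1.3]{KLLS19}, Conjecture~\ref{conj}(1) is a consequence of Alperin's weight conjecture for all blocks, a proof of which is announced in \cite{Op26}. We use none of these results as input.

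\section{The conjectures}

Our terminology for fusion systems is that of \cite{AKO11}. Let $\F$ be a saturated fusion system on a finite $p$-group $S$. A \emph{compatible family} is an element of the group $\lim\A^2_\F$ of \cite[Section~4]{KLLS19}. It is given by classes
\[
\alpha_Q\in H^2(\Out_\F(Q),k^\times)=H^2(\Aut_\F(Q),k^\times),
\]
one for each $\F$-centric subgroup $Q$. Besides invariance under $\F$-isomorphisms, we need only the following instance of compatibility:
\begin{equation}\label{e:compat}
\text{$\alpha_S$ and $\alpha_Q$ pull back to the same class on the stabilizer of $Q$ in $\Aut_\F(S)$.}
\end{equation}

For $H\leq\Out_\F(Q)$, let $z(k_\alpha H)$ be the number of projective simple modules of the group algebra of $H$ twisted by $\alpha_Q$. Put
\[
\bw(\F,\alpha)=\sum_{Q}z(k_\alpha\Out_\F(Q)),\qquad
\bk(\F,\alpha)=\sum_{x}\bw(C_\F(x),\alpha(x)).
\]
Here $Q$ runs over the $\F$-classes of centric subgroups, $x$ runs over fully centralized representatives of the $\F$-classes of elements, and $\alpha(x)$ is obtained from $\alpha$ by restriction. Put also
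\[
\bm(\F,\alpha,d)=\sum_Q\sum_{(\sigma,\mu)}(-1)^{|\sigma|}z(k_\alpha I(\sigma,\mu)),\qquad
\bm(\F,\alpha)=\sum_{d\geq0}\bm(\F,\alpha,d).
\]
In the inner sum, $\sigma=(1=X_0<\dots<X_{|\sigma|})$ is a chain of $p$-subgroups of $\Out_\F(Q)$, each normal in the last, and $\mu\in\Irr(Q)$ satisfies $|Q|/\mu(1)=p^d$. The pairs are taken up to $\Out_\F(Q)$-conjugacy, and $I(\sigma,\mu)$ is the stabilizer of the pair.

Write $c(H)$ for the number of conjugacy classes of a finite group $H$. The following statements from \cite{KLLS19} are numbered as in \cite[Conjecture~2.1]{KLLS26}.

\begin{Conj}\label{conj}
Let $|S|=p^e$, and let $\alpha$ be a compatible family for $\F$.
\begin{enumerate}
\item $\bk(\F,\alpha)=\bm(\F,\alpha)$.
\item $\bk(\F,\alpha)\leq|S|$.
\item $\bw(\F,\alpha)\leq p^s$, with $s$ the sectional rank of $S$.
\item $\bm(\F,\alpha,d)\geq0$ for all $d$.
\item For nonabelian $S$, some $d\neq e$ has $\bm(\F,\alpha,d)\neq0$.
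\item For nonabelian $S$, the least $r>0$ with $\bm(\F,\alpha,e-r)\neq0$ is the least $r>0$ such that $S$ has an irreducible character of degree $p^r$.
\item \textup{(a)} $\bk(\F,\alpha)\leq c([S,S])\,\bm(\F,\alpha,e)$, and \textup{(b)} $\bk(\F,\alpha)\leq c(S)\,\bw(\F,\alpha)$.
\end{enumerate}
\end{Conj}

We use three standard evaluations of $z$ without comment.
\begin{itemize}
\item If $O_p(H)\neq1$, then $z(k_\alpha H)=0$; see \cite[Lemma~4.11]{KLLS19}.
\item If $H$ is a $p'$-group, then $1\leq z(k_\alpha H)\leq c(H)$. The upper bound is attained if the class is zero on $H$, as it is when $H$ is cyclic.
\item If $\SL_2(p)\leq H\leq\GL_2(p)$, then $z(kH)=|H:\SL_2(p)|$. Indeed, the Steinberg module is the only projective simple $k\SL_2(p)$-module, and $H/\SL_2(p)$ is a cyclic $p'$-group.
\end{itemize}

\section{Fusion in an extraspecial group of order $p^3$}\label{s:fusion}

From now on $p$ is odd, $S$ is extraspecial of order $p^3$ and exponent $p$, and $\F$ is any saturated fusion system on $S$. Set $Z=Z(S)$ and $V=S/Z\cong\FF_p^2$. A superscript $\#$ indicates that the identity has been removed.

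By the Sylow axiom and the Schur--Zassenhaus theorem, $\Aut_\F(S)=\Inn(S)\rtimes E$ for a $p'$-group $E$, which we identify with $\Out_\F(S)$. It acts faithfully on the Frattini quotient $V$, and it acts on $Z$ through the determinant. Put $E_0=E\cap\SL(V)$. For $v\in V^\#$, the stabilizer $E_v$ meets $E_0$ trivially, since $E$ has no nontrivial unipotent element. So $E_v$ is cyclic of order dividing $p-1$. The same holds for the stabilizer of a nontrivial character of $V$.

The centric subgroups are $S$ and the $p+1$ subgroups $Q$ of order $p^2$. The latter are elementary abelian and correspond to the lines $Q/Z$ of $V$. We call a line \emph{radical} if the corresponding subgroup is $\F$-radical.

\begin{Lem}\label{l:fusion}
Let $|Q|=p^2$. Put $L=Q/Z$, $G=\Aut_\F(Q)$ and $U=\Aut_S(Q)$, and let $T$ be the stabilizer of $L$ in $E$.
\begin{enumerate}
\item $T$ acts faithfully on $Q$, and $N_G(U)=U\rtimes T$. If $Q$ is not radical then $G=U\rtimes T$, and if $Q$ is radical then $G\geq\SL(Q)$.
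\item If $Q$ is radical, then $\det(T)=\FF_p^\times$, the group $T$ is transitive on $L^\#$, and $|G:\SL(Q)|=|E_v|$ for $v\in L^\#$.
\item Two subgroups of order $p^2$, or two elements of $Z$, are $\F$-conjugate if and only if they are $E$-conjugate. An element of $Q\setminus Z$ is $\F$-conjugate into $Z$ if $Q$ is radical. Otherwise its $\F$-class is its $\Aut_\F(S)$-orbit.
\item If $\F$ is nonconstrained, then some line is radical.
\end{enumerate}
\end{Lem}

\begin{proof}
The group $U$ has order $p$, and its fixed subgroup in $Q$ is $Z$. An element of $T$ centralizing $Q$ lies in $E_v\cap E_0=1$, where $v\in L^\#$. By the extension axiom, $N_G(U)$ consists of the restrictions of those $\F$-automorphisms of $S$ which stabilize $Q$, and these form the group $\Inn(S)T$. Since any two distinct subgroups of order $p$ in $\GL(Q)$ generate $\SL(Q)$, part (1) follows.

If $Q$ is radical, then $N_{\SL(Q)}(U)$ is transitive on both $Z^\#$ and $L^\#$. Hence so is $T$. Moreover $p|T|=|N_G(U)|=p(p-1)|G:\SL(Q)|$. This gives (2).

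By Alperin's fusion theorem and (1), $\F$ is generated by $\Aut_\F(S)$ and the groups $\SL(R)$, with $R$ radical of order $p^2$. This proves (3), except for the claim on elements of $Z$. That claim holds because every $\F$-automorphism of $Z$ extends to $S$. Finally, if no line is radical, then $S$ is normal in $\F$, which proves (4).
\end{proof}

\section{Vanishing of compatible families}

Let $H\leq\GL_2(p)$ and $\gamma\in H^2(H,k^\times)$. Let $\hat H$ be the corresponding central extension of $H$ by $k^\times$. We use hats for preimages of subgroups and for lifts of elements. Choose a generator $t$ of the group of scalar matrices in $H$, and define a homomorphism
\[
\beta\colon H\to k^\times,\qquad \beta(x)=[\,\hat t,\hat x\,].
\]
If $\gamma$ restricts to zero on $\gen{t,x}$, for instance if this group is cyclic, then $\beta(x)=1$. We shall use two sources of cyclic groups.
\begin{itemize}
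\item If $x$ has no eigenvalue in $\FF_p$, then $\gen{t,x}$ is cyclic, as it lies in the field $\FF_p[x]$.
\item If $\det x=1$, then $\gen{-1,x}$ is cyclic, as $-1$ is the only involution of $\SL_2(p)$.
\end{itemize}

\begin{Lem}\label{l:detect}
If $\beta=1$, then $\gamma=0$.
\end{Lem}

\begin{proof}
It suffices to split the extension over each Sylow subgroup $P$ of $H$. The Sylow $p$-subgroups are cyclic, so let $P$ be a $p'$-group. Being nilpotent, $P$ is monomial in some basis of $k^2$. Let $A$ be its diagonal subgroup, of index at most $2$. The ratio of the diagonal entries shows that $A$ is cyclic modulo scalars. Lifts of scalars are central in $\hat H$, because $\beta=1$. Hence $\hat A$ is abelian.

We claim that $[\hat P,\hat P]\cap k^\times=1$. This is clear if $P=A$. Otherwise take $g\in P\setminus A$. The map $\hat a\mapsto[\hat a,\hat g]$ is an endomorphism of $\hat A$ with image $[\hat P,\hat P]$. If $[\hat a,\hat g]\in k^\times$, then the diagonal matrix $a$ commutes with the antidiagonal matrix $g$. So $a$ is scalar and $[\hat a,\hat g]=1$, proving the claim. As $k^\times$ is divisible, its identity map now extends to a homomorphism $\hat P\to k^\times$, and the extension splits over $P$.
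\end{proof}

\begin{Lem}\label{l:sl}
If $H\leq\SL_2(p)$ or $H\geq\SL_2(p)$, then $H^2(H,k^\times)=0$.
\end{Lem}

\begin{proof}
We check that $\beta=1$. In the first case $t=\pm1$, so every $\gen{t,x}$ is cyclic. In the second case $\beta$ is trivial on $\SL_2(p)$, which is generated by elements of order $p$. Let $C\cong\FF_{p^2}^\times$ be a Singer subgroup of $\GL_2(p)$. Since $\det(C)=\FF_p^\times$, we have $H=\SL_2(p)(H\cap C)$. The group $H\cap C$ is cyclic and contains $t$, so $\beta$ is trivial on it too.
\end{proof}

\begin{Prop}\label{p:inj}
Let $T$ be the stabilizer in $E$ of a line $L$, and suppose that $\det(T)=\FF_p^\times$. Then restriction $H^2(E,k^\times)\to H^2(T,k^\times)$ is injective.
\end{Prop}

\begin{proof}
Let $\gamma$ lie in the kernel, and define $\beta$ as above with $H=E$. As $t\in T$, the character $\beta$ is trivial on $T$. By Lemma~\ref{l:detect}, it suffices to show that $\beta=1$.

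Choose $h\in T$ whose determinant $\delta$ generates $\FF_p^\times$, and let $D=hE_0$ be the set of elements of $E$ with determinant $\delta$. Since $\delta$ is a nonsquare, $D$ contains no scalar. So the $p'$-element $h$ has exactly two eigenlines $L$ and $L'$. The group $A=C_E(h)\leq T$ consists of the elements of $E$ fixing both lines. Its normalizer $N$ in $E$ permutes them, so $|N:A|\leq2$.

Each element of $A\cap D$ has centralizer $A$ in $E$. Therefore the $|E:N|$ conjugates of $A$ meet $D$ in disjoint sets, each of size $|A|/(p-1)$. As $|D|=|E|/(p-1)$, exactly $|D|/|N:A|$ elements of $D$ are conjugate into $A$, and all of them lie in $\ker\beta$. On the other hand $\beta(h)=1$, so $\beta(E)=\beta(E_0)$ and $|D\cap\ker\beta|=|D|/|\beta(E)|$. Hence
\[
|\beta(E)|\leq|N:A|\leq2 .
\]
Suppose that $\beta\neq1$. Then equality holds throughout. Thus $\beta$ has order $2$, we have $N\neq A$, and every element of $D\cap\ker\beta$ is conjugate into $A$.

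If $p\equiv1\pmod4$, take $w\in N\setminus A$. After multiplying by a power of $h$, we may assume that $w\in D$. As $w$ interchanges $L$ and $L'$, its characteristic polynomial is $X^2+\delta$, which is irreducible over $\FF_p$. So $\beta(w)=1$, although $w$ is not conjugate into $A$. This is a contradiction.

If $p\equiv3\pmod4$, then $j=(p-1)/2$ is odd and $t^j=\pm1$. For $x\in E_0$ the group $\gen{t^j,x}$ is cyclic, so $\beta(x)=\beta(x)^j=[\,\hat t^{\,j},\hat x\,]=1$. Then $\beta(E)=\beta(E_0)=1$, again a contradiction.
\end{proof}

\begin{Thm}\label{t:vanish}
Let $\F$ be a saturated fusion system on an extraspecial group of order $p^3$ and exponent $p$. If some subgroup of order $p^2$ is $\F$-radical, in particular if $\F$ is nonconstrained, then $\lim\A^2_\F=0$.
\end{Thm}

\begin{proof}
Let $\alpha$ be a compatible family, and use the notation of Lemma~\ref{l:fusion}. If $Q$ is radical, then $\alpha_Q=0$ by Lemma~\ref{l:sl}, so $\alpha_S$ vanishes on $T$ by \eqref{e:compat}. Such a $Q$ exists, and Lemma~\ref{l:fusion}(2) and Proposition~\ref{p:inj} give $\alpha_S=0$.

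If $Q$ is not radical, then \eqref{e:compat} now shows that $\alpha_Q$ vanishes on the subgroup $T$ of index $p$ in $\Aut_\F(Q)$. So $p\alpha_Q=0$. As the $p$-th power map is an automorphism of $k^\times$, we get $\alpha_Q=0$.
\end{proof}

\begin{Rem}
The hypothesis cannot be dropped. If no line is radical, then any class in $H^2(E,k^\times)$ defines a compatible family, by pulling back along the maps $U\rtimes T\to T\leq E$. There is a nonzero class when $E$ is a four group.
\end{Rem}

\section{Proof of the conjectures}

Let $\alpha$ be any compatible family for $\F$. Put $l=|E:E_0|$ and
\[
a=z(k_\alpha E),\qquad b=\frac{p-1}{l}\,c(E_0),\qquad n=\sum_{v\in V^\#/E}|E_v| .
\]
Let $n'$ be the part of the last sum coming from vectors on radical lines. Counting triples $(v,g,g')$ with $g,g'\in E_v$ gives
\[
n=\frac1{|E|}\sum_{v\in V^\#}|E_v|^2=\frac1{|E|}\sum_{g,g'\in E}\bigl(|C_V(\gen{g,g'})|-1\bigr).
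\]
By Maschke's theorem, a subgroup of $E$ has equally many fixed points on $V$ and on its dual. The same count for the dual therefore yields
\begin{equation}\label{e:dual}
n=\sum_{\mu\in\Irr(V)^\#/E}|E_\mu| .
\end{equation}

\begin{Prop}\label{p:count}
We have $\bm(\F,\alpha,d)=0$ for $d\neq2,3$, and
\[
\bw(\F,\alpha)=a+n',\quad \bk(\F,\alpha)=a+b+n,\quad \bm(\F,\alpha,2)=b,\quad \bm(\F,\alpha,3)=a+n .
\]
\end{Prop}

\begin{proof}
We keep the notation of Lemma~\ref{l:fusion}. By Lemma~\ref{l:sl}, the classes in $\alpha$ vanish on $E_0$, and on $G$ when $Q$ is radical.

\emph{The number $\bw$.} The subgroup $S$ contributes $a$, and a nonradical $Q$ contributes $0$. A radical $Q$ contributes $|G:\SL(Q)|=|E_v|$, where $v\in L^\#$. By Lemma~\ref{l:fusion}(2) and (3), the $\F$-classes of radical $Q$ correspond to the $E$-orbits of nonzero vectors on radical lines. So $\bw(\F,\alpha)=a+n'$.

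\emph{The number $\bk$.} The $\F$-classes of elements are described in Lemma~\ref{l:fusion}(3). The identity contributes $a+n'$.

There are $(p-1)/l$ classes meeting $Z^\#$. For $x\in Z^\#$, the stabilizer of $x$ in each $G$ has $U$ as a normal subgroup. So only $S$ contributes to $\bw(C_\F(x),\alpha(x))$, and it contributes $c(E_0)$. These classes give $b$ in total.

The $S$-class of a noncentral element $x$ is the coset $v=xZ$. Hence the remaining $\F$-classes correspond to the $E$-orbits of nonzero vectors $v$ on nonradical lines. Here $C_\F(x)$ is a fusion system on the abelian group $Q=\gen xZ$, and the automorphism group of $Q$ in it is the stabilizer of $x$ in $U\rtimes T$. As $U$ acts regularly on $xZ$, this stabilizer is a complement to $U$ in $U\rtimes E_v$. It is thus cyclic and contributes $|E_v|$. These classes give $n-n'$ in total, so $\bk(\F,\alpha)=a+b+n$.

\emph{The numbers $\bm$.} We first show that a subgroup $Q$ of order $p^2$ contributes $0$. All its irreducible characters are linear, and up to conjugacy the chains are $(1)$ and $(1<U)$. If $Q$ is not radical, both chains have stabilizer $G$, and their terms cancel.

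Let $Q$ be radical. For the chain $(1)$, the trivial character contributes $|G:\SL(Q)|$. The stabilizer in $\SL(Q)$ of a nontrivial character has order $p$ and is normal in its stabilizer in $G$, so these characters contribute $0$. For the chain $(1<U)$, the $p$ characters fixed by $U$ contribute $0$. The other $p^2-p$ characters are permuted freely, hence regularly, by $N_{\SL(Q)}(U)$. They form one $N_G(U)$-orbit, whose stabilizer is isomorphic to the cyclic group $G/\SL(Q)$. This orbit contributes $-|G:\SL(Q)|$, and the total is again $0$.

For $S$ itself there is only the trivial chain. The $p-1$ irreducible characters of degree $p$ are determined by their restrictions to $Z$. They form $(p-1)/l$ orbits with stabilizer $E_0$, so $\bm(\F,\alpha,2)=b$. The other irreducible characters are those of $V$, and \eqref{e:dual} gives $\bm(\F,\alpha,3)=a+n$.
\end{proof}

Two estimates remain.

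\begin{Lem}\label{l:clifford}
We have $b\leq(p-1)a$.
\end{Lem}

\begin{proof}
The class $\alpha_S$ vanishes on $E_0$, so $k_\alpha E_0$ has $c(E_0)$ simple modules. Each of them occurs in the restriction of one of the $a$ simple $k_\alpha E$-modules. By Clifford's theorem, such a restriction has at most $l$ nonisomorphic constituents. Hence $c(E_0)\leq la$.
\end{proof}

\begin{Lem}\label{l:kgv}
We have $c(E)+n\leq p^2$.
\end{Lem}

\begin{proof}
Let $\Gamma=V\rtimes E$. By Clifford theory and \eqref{e:dual}, $\Gamma$ has $c(E)+n$ irreducible characters, all of degree prime to $p$. Fix $v\in V^\#$, and put $C=E_v$ and $f=|C|$. Recall that $C$ is cyclic and that $f$ divides $p-1$. For $y\in C$ we have $C_\Gamma(vy)=C_V(y)\times C$. This group has order $p^2f$ if $y=1$, and order $pf$ otherwise. For $\chi\in\Irr(\Gamma)$ set
\[
q(\chi)=\frac1f\Bigl(|\chi(v)|^2+p\sum_{y\in C^\#}|\chi(vy)|^2\Bigr).
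\]
Column orthogonality gives $\sum_\chi q(\chi)=p^2+(f-1)p^2=fp^2$.

Let $\zeta$ be a primitive complex $p$-th root of unity, and let $\lambda_1,\dots,\lambda_f$ be the irreducible characters of $C$. Restricting $\chi$ to $\gen v\times C$, we can write $\chi(vy)=\sum_i d_i\lambda_i(y)$ with $d_i\in\ZZ[\zeta]$. By orthogonality in $C$,
\[
q(\chi)=p\sum_i|d_i|^2-\frac{p-1}{f}\Bigl|\sum_i d_i\Bigr|^2
=\sum_i|d_i|^2+\frac{p-1}{f}\sum_{i<j}|d_i-d_j|^2 .
\]
Since $\sum_i d_i=\chi(v)\equiv\chi(1)\not\equiv0\pmod{1-\zeta}$, we may assume that $d_1\neq0$. For each $j>1$, one of $d_j$ and $d_1-d_j$ is then nonzero. So $q(\chi)$ is a sum of at least $f$ terms $|d|^2$ with $0\neq d\in\ZZ[\zeta]$.

The Galois conjugates of such a term are positive, and their product is a positive integer. Their average is therefore at least $1$. Averaging the equation $\sum_\chi q(\chi)=fp^2$ over the Galois group of $\mathbb{Q}(\zeta)$ gives $f\,|\Irr(\Gamma)|\leq fp^2$.
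\end{proof}

\begin{Thm}\label{t:main}
Let $\F$ be a saturated fusion system on an extraspecial group $S$ of order $p^3$ and exponent $p$, and let $\alpha$ be a compatible family. Then all seven statements of Conjecture~\ref{conj} hold for $(\F,\alpha)$.
\end{Thm}

\begin{proof}
The group $S$ has sectional rank $2$ and irreducible character degrees $1$ and $p$. Moreover $c([S,S])=p$ and $c(S)=p^2+p-1$. Statements (1), (4), (5) and (6) follow at once from Proposition~\ref{p:count}, since $b>0$.

As $1\leq a\leq c(E)$, Lemma~\ref{l:kgv} gives $a+n\leq p^2$ and $n\leq p^2-1$. Together with Lemma~\ref{l:clifford}, this yields
\begin{align*}
\bw(\F,\alpha)&=a+n'\leq a+n\leq p^2,\\
\bk(\F,\alpha)&\leq pa+n\leq p(a+n)=p\,\bm(\F,\alpha,3)\leq p^3,\\
\bk(\F,\alpha)&\leq pa+p^2-1\leq(p^2+p-1)a\leq c(S)\,\bw(\F,\alpha).
\end{align*}
The first line is (3), the second gives (7)(a) and (2), and the third is (7)(b).
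\end{proof}

\begin{Rem}
Proposition~\ref{p:count} also gives the numerical values by hand. For the exotic system $\operatorname{RV}_1$ of \cite{RV04}, we have $p=7$, every line is radical, and $E\cong C_6\wr C_2$ is the monomial group. Thus $a=27$ and $b=c(E_0)=6$. The orbits on $V^\#$ have lengths $12$ and $36$, so $n=n'=6+2$. Hence $\bw(\operatorname{RV}_1,0)=35$ and $\bk(\operatorname{RV}_1,0)=\bm(\operatorname{RV}_1,0)=41$, in agreement with \cite{KLLS26}.
\end{Rem}

\end{document}
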